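\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dg}{^\circ}

\title{Compact packings with two sizes of spheres:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fernique proved, with the help of a computer, that a compact packing of space by spheres of two sizes is a close-packing with a small sphere in each octahedral hole.
We give a short self-contained proof, based on the monotonicity of dihedral angles.
It needs neither a computer nor the thirteen spheres theorem.
\end{abstract}

\section{Introduction}

A {\em packing} is a family of spheres whose interiors do not meet.
Its {\em contact graph} joins the centers of tangent spheres by segments.
A packing of $\mathbb{R}^3$ is {\em compact} when these segments are the edges of a face-to-face tiling of $\mathbb{R}^3$ by tetrahedra.
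Throughout, packings are scaled so that the radii are $1$ ({\em large} spheres) and $r<1$ ({\em small} spheres), and both radii occur.\\

The notion comes from the plane, where the tiles are triangles \cite{FT64}.
There, nine ratios of radii are possible with two sizes of discs \cite{Ken06}, and $164$ pairs of ratios with three sizes \cite{FHS21}.
Space is more rigid.
Two and three sizes were settled by Fernique \cite{Fer18,Fer19}; see \cite{KM23} for more sizes and higher dimensions.\\

To state the result, call {\em layer} a set of unit spheres centered on a planar triangular grid of side $2$.
A {\em close-packing} is a two-sided infinite stack of parallel layers in which every sphere rests on three pairwise tangent spheres of the layer below.
Consecutive layers are at distance $h=\sqrt{8/3}$.
The contacts cut the slab between them into regular tetrahedra and regular octahedra of edge $2$, and the centers of the octahedra are the {\em octahedral holes}.

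\begin{theorem}[Fernique \cite{Fer18}]\label{th:main}
A packing of $\mathbb{R}^3$ by spheres of radii $1$ and $r<1$ is compact if and only if $r=\sqrt2-1$, the large spheres form a close-packing, and the centers of the small spheres are all its octahedral holes.
\end{theorem}

The proof in \cite{Fer18} starts from the fact that the dihedral angles around an edge add up to $360\dg$.
It solves $18$ polynomial systems by computer algebra, keeps ten values of $r$, and eliminates nine of them by a search in interval arithmetic.
It then reconstructs the two possible neighborhoods of a large sphere step by step, using the thirteen spheres theorem \cite{SW53}.
We know of no other proof.\\

We start from the same fact, but never compute the candidate radii.
The angles are monotone in $r$, and their values at $r=\frac16,\frac13,\frac12,\frac23$ are enough to play the three kinds of edges against each other.
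This leaves three configurations around an edge joining a large and a small sphere.
Two of them are excluded together, because they would make the dihedral angle of the regular tetrahedron divide $360\dg$.
The third gives a tiling by regular tetrahedra and octahedra, whose layers are found by extending one face to a plane.
Neighborhoods of large spheres are never classified.\\

Several ingredients are borrowed.
Necklaces, their angles and the easy half of the theorem are from \cite{Fer18}, whose method follows \cite{Ken06}.
The exchange rule of Section~\ref{sec:necklaces} is used in \cite{Fer19} to prune a computer search, and the idea of merging tiles into regular polyhedra also appears there.
The link between close-packings and tilings by regular tetrahedra and octahedra is classical.
No result of the cited papers is assumed below.\\

Section~\ref{sec:necklaces} sets up necklaces and gathers all the numerical input.
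Sections~\ref{sec:large_small} and~\ref{sec:skew} show that $r=\sqrt2-1$.
Sections~\ref{sec:first} and~\ref{sec:second} prove the two inclusions of Theorem~\ref{th:main}.

\section{Necklaces}
\label{sec:necklaces}

Fix a compact packing, and give a sphere and its center the same name.
The tiles containing an edge $XY$ are $XYZ_1Z_2,\ XYZ_2Z_3,\ \ldots,\ XYZ_kZ_1$, with $k\geq3$.
The cycle $Z_1,\ldots,Z_k$ is the {\em necklace} of $XY$ and the $Z_i$ are its {\em beads}.
We record their radii as a cyclic word in the letters 1 and r; a {\em factor} is a run of consecutive letters.
The necklace is {\em large}, {\em skew} or {\em small} according as two, one or none of $X,Y$ are large.
Since a face $XYZ$ lies in exactly two tiles, we have the

\begin{quote}
{\bf Exchange rule.}
If $P,Z,Q$ are consecutive beads around $XY$, then $P,Y,Q$ are consecutive beads around $XZ$.
\end{quote}

Two consecutive beads span a dihedral angle $\delta$ at $XY$, and these angles add up to $360\dg$.
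To compute $\delta$, let $x,y$ be the curvatures (inverse radii) of $X,Y$, and set $\sigma=x+y$.
Put $X$ and $Y$ on the vertical axis at heights $1/x$ and $-1/y$.
A bead $C$ of curvature $u$, at height $z$ and at distance $\rho$ from the axis, satisfies
$$
|C|^2-\frac{2z}{x}=\frac1{u^2}+\frac{2}{ux},\qquad
|C|^2+\frac{2z}{y}=\frac1{u^2}+\frac{2}{uy},
$$
whence
$$
|C|^2=\frac1{u^2}+\frac{4}{u\sigma},\qquad
z=\frac{x-y}{u\sigma},\qquad
\rho=\frac{2\sqrt{xy+u\sigma}}{u\sigma}.
$$
If the next bead $C'$ has curvature $v$, then $|C-C'|=1/u+1/v$ and $C\cdot C'=zz'+\rho\rho'\cos\delta$.
This gives
$$
\cos\delta=\frac{(u+v)\sigma-x^2-y^2}{2\sqrt{(xy+u\sigma)(xy+v\sigma)}}.
$$
Write $\alpha_{st}$, $\beta_{st}$, $\gamma_{st}$ for the angle spanned by beads of radii $s,t$ in a large, skew, small necklace respectively.
Table~\ref{tab:cos} lists their cosines.
Statements about an angle are understood for those $r$ for which its tile exists.

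\begin{table}[hbtp]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{l|ccc}
 & $st=11$ & $st=1r$ & $st=rr$\\
\hline
$\cos\alpha_{st}$ (large) & $\dfrac13$ & $\dfrac{1}{\sqrt{3r(2+r)}}$ & $\dfrac{2-r}{2+r}$\\
$\cos\beta_{st}$ (skew) & $\dfrac12-\dfrac1{2r(2+r)}$ & $\dfrac{1}{\sqrt{5+2r+2/r}}$ & $\dfrac12-\dfrac{r^2}{2+4r}$\\
$\cos\gamma_{st}$ (small) & $\dfrac{2r-1}{2r+1}$ & $\dfrac{r}{\sqrt{3+6r}}$ & $\dfrac13$
\end{tabular}
\caption{Cosines of the dihedral angles.}
\label{tab:cos}
\end{table}

Let $\theta=\arccos\frac13\simeq70.5\dg$ be the dihedral angle of the regular tetrahedron.
All nine angles equal $\theta$ at $r=1$.
On $(0,1]$, the angles $\alpha_{1r},\alpha_{rr},\beta_{rr}$ increase with $r$, while $\beta_{11},\beta_{1r},\gamma_{11},\gamma_{1r}$ decrease.
Thus
\begin{equation}\label{eq:order}
\alpha_{st}\leq\theta,\qquad
60\dg<\beta_{rr}<\theta,\qquad
\beta_{11},\ \beta_{1r},\ \gamma_{st}\geq\theta>70\dg.
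\end{equation}
The signs of the cosines show that {\em all the angles are acute, except possibly $\beta_{11}$ and $\gamma_{11}$}.
Monotonicity also gives the bounds of Table~\ref{tab:bounds}, which are the only other estimates we need.

\begin{table}[hbtp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ll|l|l}
 & if & then & cosines at the endpoint\\
\hline
(a) & $r>\frac23$ & $\alpha_{1r},\ \alpha_{rr}>60\dg$ & $\sqrt3/4,\quad 1/2$\\
(b) & $r\leq\frac23$ & $\beta_{11},\ \gamma_{11},\ \gamma_{1r}>75\dg$ & $7/32,\quad 1/7,\quad 2/\sqrt{63}$\\
(c) & $r\leq\frac12$ & $\beta_{11}>80\dg$,\quad $\beta_{rr}<65\dg$ & $1/10,\quad 7/16$\\
(d) & $r\leq\frac13$ & $\gamma_{11}+\gamma_{1r}>180\dg$ & $-1/5,\quad 1/\sqrt{45}$\\
(e) & $r\geq\frac13$ & $\beta_{11}<100\dg$,\quad $\beta_{1r}<73.5\dg$ & $-1/7,\quad \sqrt{3/35}$\\
(f) & $r=\frac16$ & $\beta_{11}>120\dg$,\quad $\beta_{1r}>75\dg$ & $-23/26,\quad \sqrt{3/52}$
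\end{tabular}
\caption{Six bounds. For checking: the cosines of $65\dg$, $73.5\dg$, $75\dg$ and $80\dg$ are about $0.423$, $0.284$, $0.259$ and $0.174$.}
\label{tab:bounds}
\end{table}

\section{Large and small necklaces}
\label{sec:large_small}

\begin{lemma}\label{lem:large}
There is a large necklace, and $r\leq\frac23$.
\end{lemma}

\begin{proof}
Angles in $(60\dg,\theta]$ cannot add up to $360\dg$: five are too few and six are too many.
The contact graph is connected, so there is a skew necklace.
Its angles cannot all be $\beta_{rr}$, so it has a large bead.
Hence two large spheres are tangent, and they have a large necklace.
If $r>\frac23$, all the angles of that necklace lie in $(60\dg,\theta]$, by (a) and \eqref{eq:order}.
\end{proof}

\begin{lemma}\label{lem:small}
If there is a small necklace, then $r\leq\frac12$ and this necklace is {\rm 111}, {\rm 1111}, {\rm 111r} or {\rm 11rr}.
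In particular, it has no factor {\rm r1r}.
\end{lemma}

\begin{proof}
Its angles exceed $70\dg$, so it has at most five beads.
It is not rrrrr, since $5\theta<360\dg$.
Any other word of length five has at least two angles above $75\dg$, by (b), so its sum exceeds $2\cdot75\dg+3\cdot70\dg=360\dg$.
There are thus at most four beads, and some angle is not acute.
That angle is $\gamma_{11}$, so $r\leq\frac12$ and 11 is a factor.
Finally, 11r is impossible because $\gamma_{11}+2\gamma_{1r}<180\dg+2\cdot90\dg$.
\end{proof}

\section{Skew necklaces and the value of $r$}
\label{sec:skew}

\begin{lemma}\label{lem:skew}
Every skew necklace is {\rm 111}, {\rm 1111} or {\rm 11rr}.
\end{lemma}

\begin{proof}
Its angles exceed $60\dg$, so it has at most five beads.
If they are all large, then there are at most four, by (b).

Suppose that it has a small bead.
Then two small spheres are tangent, so $r\leq\frac12$ by Lemma~\ref{lem:small}.
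There is no factor rrr, since the exchange rule would turn it into a factor r1r of a small necklace.
With five beads, this leaves 1r1rr and the words 1111r, 111rr, 11r1r.
The last three have sums
$$
3\beta_{11}+2\beta_{1r},\qquad
2\beta_{11}+2\beta_{1r}+\beta_{rr},\qquad
\beta_{11}+4\beta_{1r},
$$
which exceed $360\dg$ because $\beta_{11}>80\dg$, $\beta_{1r}>70\dg$ and $\beta_{rr}>60\dg$.
With at most four beads, some angle is not acute, so 11 is a factor.
As 11r has sum $\beta_{11}+2\beta_{1r}<360\dg$, this leaves 111r and 11rr.

It remains to exclude 111r and 1r1rr, whose sums are
$$
2\beta_{11}+2\beta_{1r}\qquad\text{and}\qquad 4\beta_{1r}+\beta_{rr}.
$$
Both words have the factor 1r1, which the exchange rule turns into a factor 111 of a small necklace.
By Lemma~\ref{lem:small}, there are two cases.
\begin{itemize}
\item The small necklace is 111.
Then $\gamma_{11}=120\dg$, that is, $r=\frac16$.
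By (f) and \eqref{eq:order}, both sums exceed $360\dg$.
\item The small necklace is 1111 or 111r.
Then $\gamma_{11}+\gamma_{1r}\leq180\dg$, so $r>\frac13$ by (d).
By (e) and (c), both sums are less than $360\dg$.\qedhere
\end{itemize}
\end{proof}

The words 111 and 11rr do occur locally, when one or four small spheres fill the hole between four pairwise tangent large ones.
The next proof shows that they cannot be enough to fill space.

\begin{proposition}\label{prop:radius}
We have $r=\sqrt2-1$, and every skew necklace is {\rm 1111}.
\end{proposition}

\begin{proof}
If some skew necklace is 1111, then $\beta_{11}=90\dg$, that is, $r=\sqrt2-1$.
The sums for 111 and 11rr are then less than $360\dg$, and Lemma~\ref{lem:skew} concludes.

Assume instead that every skew necklace is 111 or 11rr.
By Lemma~\ref{lem:large}, there is an edge $AB$ between large spheres.
Its necklace has at least six beads, since its angles are at most $\theta$.
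It has no factor rrr, which would give a factor r1r in a skew necklace.
So it has at least two large beads, and each large bead $C$ is separated from the next large bead $D$ by at most two small ones.
We claim that $C$ and $D$ are tangent.
This is clear if no bead separates them.
\begin{itemize}
\item If the beads are $C,S,D$, then $C,B,D$ are consecutive around $AS$.
The necklace of $AS$ is therefore 111, so $C$ touches $D$.
\item If the beads are $C,S,T,D$, then $C,B,T$ are consecutive around $AS$, so the necklace of $AS$ is $C,B,T,U$ with $U$ small.
Likewise the necklace of $AT$ is $D,B,S,U'$.
Here $U'=U$, because the face $AST$ lies in only one tile besides $ASTB$.
The tiles $AUCS$, $AUST$, $AUTD$ show that $C,S,T,D$ are consecutive around $AU$.
This skew necklace has at most four beads, so $C$ touches $D$.
\end{itemize}
Hence $ABCD$ is a regular tetrahedron, and the angle swept around $AB$ from $C$ to $D$ is $\theta$ or $360\dg-\theta$.
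Being at most $3\theta$, it is $\theta$.
Going once around $AB$, we find that $360\dg$ is a multiple of $\theta$, which is false.
\end{proof}

\section{First inclusion}
\label{sec:first}

Take a close-packing and center a sphere of radius $\sqrt2-1$ at each octahedral hole.
An octahedron of edge $2$ has inradius $\sqrt{2/3}>\sqrt2-1$, so the new spheres are pairwise disjoint.
Its circumradius is $\sqrt2$, so each new sphere touches the six large spheres at the vertices of its octahedron.
It misses all the others: the three vertices in each adjacent layer are strictly the nearest centers of that layer, and the other layers are at distance at least $3h/2>\sqrt2$.
Cutting each octahedron from its center into eight tetrahedra thus gives a face-to-face tiling whose edges are exactly the contacts.
The packing is compact.

\section{Second inclusion}
\label{sec:second}

Return to an arbitrary compact packing.
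No two small spheres are tangent: their necklace would have a large bead (Lemma~\ref{lem:small}), giving a skew necklace with a small bead, against Proposition~\ref{prop:radius}.

Put the origin $S$ at the center of a small sphere.
In any tile $SABC$, the vectors $A,B,C$ have length $\sqrt2$ and mutual distances $2$, so they are orthogonal.
The tile on the other side of $SAB$ therefore has fourth vertex $-C$.
Repeating this, the tiles at $S$ make up the regular octahedron with vertices $\pm A,\pm B,\pm C$.
Merge them, for every small sphere.
We get a face-to-face tiling by regular tetrahedra and octahedra of edge $2$, which we call {\em cells}.
Its vertices are the large centers, and the centers of its octahedra are the small centers.
It remains to see that the cells are those of a close-packing.\\

{\bf Around an edge.}
The dihedral angles of the cells are $\theta$ and $180\dg-\theta$.
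If $i$ tetrahedra and $j$ octahedra share an edge, then $j\leq3$ and $(j-i)\theta=(j-2)\cdot180\dg$.
Since $\theta$ divides neither $180\dg$ nor $360\dg$, we get $i=j=2$.
Two faces at this edge form a flat angle exactly when one tetrahedron and one octahedron lie between them.\\

{\bf A first layer.}
Call a face {\em twin} if it separates two cells of the same shape.
Around an edge of a twin face, the cells come in the order tetrahedron, tetrahedron, octahedron, octahedron.
So a twin face is continued across each of its edges by a coplanar twin face.
If there is no twin face, the shapes alternate around every edge, and every face is continued across each of its edges by a coplanar face.
In both cases, repeated continuation yields a plane $\Pi$ made of faces.
These form a triangular grid $\Lambda$ of side $2$.\\

{\bf The next layer.}
Choose a side of $\Pi$ and call it the upper side.
Above each edge of $\Lambda$ there are one tetrahedron and one octahedron, and they share a face.
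So tetrahedra stand on the triangles of one orientation, and octahedra on the others.
The apexes of these tetrahedra form a translate $\Lambda'$ of $\Lambda$ at height $h$, placed as the next layer of a close-packing.
The top face of each octahedron joins the apexes of its three neighbors, and this accounts for the triangles of $\Lambda'$ of one orientation.

Any other triangle $UVW$ of $\Lambda'$ joins the apexes of the three tetrahedra standing at a vertex $Z$ of $\Lambda$.
Around $ZU$ we already have a tetrahedron between two octahedra, whose other faces at this edge are $ZUV$ and $ZUW$.
The fourth cell around $ZU$ is therefore the tetrahedron $ZUVW$.
We have now found all the cells of one slab of a close-packing, and the plane of $\Lambda'$ is again made of faces.\\

By induction on both sides of $\Pi$, the large spheres form a close-packing, and the small ones are centered at all its octahedral holes.
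This completes the proof of Theorem~\ref{th:main}.

\end{document}
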